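\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal robustness to packet erasures]{Deterministic frames with optimal robustness to packet erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that frame coefficients travel in packets, and that a jammer deletes any packets it likes, up to a given proportion.
For tight frames, we determine the best frame bounds that can be guaranteed, at every redundancy and every erasure rate.
We then attain these bounds, to within any fixed error, by a deterministic construction.
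With $m$ packets, the packet size and the running time are $m^{(\log\log m)^{O(1)}}$.
In particular, the frames have constant redundancy and stay well conditioned at any fixed erasure rate for which reconstruction is possible with room to spare.
They also have the block restricted isometry property at linear sparsity.
\end{abstract}

\maketitle

\section{Introduction}

A frame protects a signal $x\in\C^M$ by spreading it over $N>M$ inner products.
If some of these are lost and the rest are noisy, then the accuracy of reconstruction depends on the condition number of the surviving frame vectors.
Fickus and Mixon~\cite{FM} called a frame \textit{numerically erasure-robust}, or a NERF, if this condition number stays bounded no matter which proportion $p$ of the vectors is deleted.
They gave random examples of constant redundancy.
Their deterministic examples have $N$ of order $M^2$ and $p<\frac12$, and they asked how large $p$ can be.
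Group frames later passed the one-half mark~\cite{FJMP}, and Gaussian frames tolerate every erasure rate that their redundancy permits~\cite{Wang}.
Deterministic NERFs of constant redundancy have proved much harder to find.
They amount to explicit Euclidean sections of $\ell_1^N$, and the known constructions lose an unbounded factor in either the redundancy or the distortion~\cite{GLR,Indyk}.

In a network, coefficients are usually lost a packet at a time.
This is the erasure model for fusion frames~\cite{Bodmann,KPCL}, and it is the one we adopt.
Write $F=[F_1~\cdots~F_m]$ for an $M\times md$ matrix whose columns are grouped into $m$ \textit{packets} of size $d$.
Its \textit{rate} is $\rho=M/(md)$, the reciprocal of the redundancy, and it is \textit{Parseval} if $FF^*=I$.
For $\K\subseteq\{1,\ldots,m\}$, let $F_\K$ consist of the packets indexed by $\K$.
As in~\cite{FJMP}, we keep track of both frame bounds:

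\begin{defn}
The frame $F$ is a $(p,A,B)$\textit{-NERF for packets} if $AI\leq F_\K^{}F_\K^*\leq BI$ for every $\K$ of size $\lceil(1-p)m\rceil$.
\end{defn}

Every such $F_\K$ has condition number at most $\sqrt{B/A}$.
Random matrix theory suggests a target for $A$ and $B$.
Put
\[
\lambda_\pm(\rho,p):=\Big(\sqrt{(1-p)(1-\rho)}\pm\sqrt{p\rho}\Big)^2,
\]
\[
\alpha(\rho,p):=\begin{cases}\lambda_-(\rho,p),&\rho\leq1-p,\\0,&\rho>1-p,\end{cases}
\qquad
\beta(\rho,p):=\begin{cases}\lambda_+(\rho,p),&\rho\leq p,\\1,&\rho>p.\end{cases}
\]
Note that $\alpha(\rho,p)=1-\beta(\rho,1-p)$.
These are the edges of the MANOVA law~\cite{Wachter}.
They describe equiangular tight frames under \textit{random} erasures~\cite{HZG}, and a Haar-random Parseval frame achieves them for every erasure pattern once its packets are large enough~\cite{BCN}.

There are $2^m$ erasure patterns, and this is what makes a deterministic construction difficult.
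Existing derandomizations of free probability~\cite{OW,WLZ} control a matrix, or a list of matrices, that is specified in advance, and so a direct application takes time exponential in $m$.
Coherence estimates reach only about $\sqrt m$ packets.
Iverson and Miller~\cite{IM} recently beat those estimates by a constant factor, using representations of the symmetric group; their packets grow very quickly with $m$, and their redundancy tends to $1$.
For single coefficients, the restricted isometries of K\"ummerle and Mixon~\cite{KM} reach sparsity $M^{2/3-o(1)}$.

This paper settles the packet problem for tight frames.
In Section~2, we construct, deterministically and in almost polynomial time, Parseval frames that meet $\alpha$ and $\beta$ to within $\eps$ for all erasure patterns at once.
In Section~3, we show that no Parseval frame does better, whatever its packet size.
Section~4 gives an application to block sparsity and lists what remains open.
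Our packets are large, and we do not solve the deterministic problem with $d=1$.

\section{Constructions}

\begin{thm}
\label{thm.main}
Fix a rational $\rho\in(0,1)$ and $\eps>0$.
There is a deterministic algorithm which, given $m$, runs in time $m^{(\log\log m)^{O(1)}}$ and outputs a Parseval frame $F$ of rate $\rho$ with $m$ packets such that
\[
\big(\alpha(\rho,p)-\eps\big)I\leq F_\K^{}F_\K^*\leq\big(\beta(\rho,p)+\eps\big)I
\]
for every $\K\subseteq\{1,\ldots,m\}$, where $p=1-|\K|/m$.
\end{thm}

The same frame serves all erasure rates, and it is numerically robust whenever $p$ is bounded away from the obvious limit $1-\rho$ and $\eps$ is small.
For example, at redundancy $4$ one may lose half of the packets and still have condition number at most $3.74$.
At redundancy $5$, a condition number of $10$ allows the loss of any $72\%$ of the packets.

The proof has two halves.
We first build an operator that acts like a Gaussian matrix on \textit{every} small subspace, and whose first two moments are those of a Gaussian matrix.
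We then add up a bounded number of such operators.
The moments govern the bulk of the spectrum, so any outlying eigenvalues span a small subspace.
On that subspace we know how the next summand acts, and this keeps the outliers from running away.

Several ideas are borrowed.
Routing a small inner object through a sampler goes back to Alon, Edmonds and Luby~\cite{AEL}.
Extractors were combined with mutually unbiased bases by Indyk~\cite{Indyk} and by Fawzi, Hayden and Sen~\cite{FHS}.
We follow the resolvent along a characteristic, as in~\cite{vSW}, and we track its moments, as in~\cite{BBvH}.

Let $\M_k$ denote the complex $k\times k$ matrices and $\tau$ the normalized trace.
We identify $A$ with $A\otimes I$ whenever an auxiliary tensor factor is added.
Below, $k$ is a power of two that is sufficiently large in terms of the fixed parameters.
Auxiliary dimensions and lengths of lists are also powers of two.
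We say \textit{efficiently} to mean deterministically in time $k^{(\log\log k)^{O(1)}}$, a bound that survives a constant number of compositions.
All matrices are computed to polynomially many bits, and the one inequality that the algorithm tests has a constant margin.

We use the following results.

\begin{enumerate}
\item[(T1)] \textit{Designs}~\cite{OSP}.
For a power of two $q$, one can list $\mathrm{poly}(q^\ell/\delta)$ unitaries in $\M_q$, in time $\mathrm{poly}(q^\ell/\delta)$, so that every monomial of degree $\ell$ in the entries and degree $\ell$ in their conjugates has average within $\delta$ of its Haar average.
We call $\ell$ the order and $\delta$ the accuracy.
Repeating entries makes the length a power of two.
\item[(T2)] \textit{Expander walks}~\cite{GLSS}.
Let $f$ map the vertices of an expander to Hermitian contractions in $\M_k$, with mean zero.
Along a stationary walk of length $t$, the average of $f$ has an eigenvalue above $\theta\in(0,1)$ with probability at most $k\mathrm{e}^{-\Omega(\theta^2t)}$.
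We use the $8$-regular Margulis expander on $\mathbb{Z}_k^2$.
\item[(T3)] \textit{Gaussian sums}~\cite[Theorem 3.3]{HT}.
Let $G_i$ be independent $\ell\times\ell$ matrices of independent complex Gaussians of variance $1/\ell$, and put $S=\sum a_i\otimes G_i$.
If $\sum a_i^*a_i^{}\leq I$ and $\sum a_i^{}a_i^*\leq I$, then $\E\exp(sS^*S)\leq\exp(4s+4s^2/\ell)I$ for $0\leq s\leq\ell/2$.
\item[(T4)] \textit{Extractors}~\cite{Zuckerman}.
Fix $\theta>0$.
For a power of two $n$, there is an explicit map $\mathrm{Ext}:[n^6]\times[t]\to[n]$, with $t=\Theta(\log n)$ a power of two, that has the following property.
If $\I\subseteq[n]$ has density at most $\theta/2$, then fewer than $n^2$ values of $x$ satisfy $\mathrm{Ext}(x,y)\in\I$ for more than $\theta t$ values of $y$.
\end{enumerate}

\subsection{Lists that usually work}

We begin with a short list of unitaries, most of which scramble any given small subspace.

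\begin{lem}
\label{lem.list}
There is an absolute constant $c_0>0$ with the following property.
Fix $\eps\in(0,1)$ and a power of two $L$.
Given $b\geq\log_2k$, one can compute in time $2^{O(b\log b)}$ a multiple $q$ of $L$ and a list of unitaries $U$ on $\C^k\otimes\C^q$ such that, for each projection $\Pi\in\M_k$ with $\tau(\Pi)\leq c_0\eps^2$ and each Hermitian contraction $Z\in\M_L\subseteq\M_q$, all but a $2^{-b}$ fraction of the list satisfy
\[
\big\|\Pi\big(U^*ZU-\tau(Z)\big)\Pi\big\|\leq\eps.
\]
\end{lem}

\begin{proof}
Put $\theta=c_0\eps^2$.
Let $t$ and $\ell$ be sufficiently large powers of two of order $b$, and let $q=t\ell$.
Let $\pi_1,\ldots,\pi_t$ project onto the consecutive blocks of $\ell$ coordinates in $\C^q$, and let $\{\sigma_v\}_{v\in\mathbb{Z}_k^2}$ be the time-frequency shifts on $\C^k$.
The list consists of the matrices
\[
U=(I\otimes u)\sum_{j=1}^t\sigma_{v_j}\otimes\pi_j,
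\]
where $(v_j)$ is an expander walk and $u$ belongs to a design in $\M_q$ of order $2\ell$ and accuracy $q^{-C\ell}$, for a large constant $C$.

Write $\Pi_j=\sigma_{v_j}^{}\Pi\sigma_{v_j}^*$.
The average of $\sigma_v^{}\Pi\sigma_v^*$ over all $v$ is $\tau(\Pi)I$.
By (T2), we therefore have $\frac1t\sum_j\Pi_j\leq2\theta I$ outside a $2^{-b-1}$ fraction of walks.
Fix such a walk, and put $P=\sum_j\Pi_j\otimes\pi_j$ and $Z^\circ=Z-\tau(Z)$.
The operator to be bounded is unitarily equivalent to $\Delta=Pu^*Z^\circ uP$.

Let $G\in\M_q$ have independent complex Gaussian entries of variance $1/q$.
Then $PGP$ has the form in (T3), with coefficients $a_{ij}=t^{-1/2}\Pi_i\Pi_j\otimes e_i^{}e_j^*$.
Both $\sum a_{ij}^*a_{ij}^{}$ and $\sum a_{ij}^{}a_{ij}^*$ are at most $2\theta I$.
Taking $s=\ell/2$ and using $x^\ell\leq(2/\mathrm{e})^\ell\mathrm{e}^{\ell x/2}$ gives
\[
\E\,\tau\big(|PGP|^{2\ell}\big)\leq(30\theta)^\ell.
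\]
Now condition $G+G^*$ on the span of the top half of its eigenvectors.
The conditional expectation is $c_q$ times a Haar-random traceless reflection, and the semicircle law shows that $c_q$ is bounded below by a positive absolute constant.
Also, $Z^\circ/2$ is a convex combination of traceless reflections.
By Jensen's inequality, $\E\,\tau(\Delta^{2\ell})\leq(C'\theta)^\ell$ for Haar-random $u$, with $C'$ absolute.

The function $\tau(\Delta^{2\ell})$ is a polynomial of bidegree $(2\ell,2\ell)$ in $u$ whose coefficients have absolute sum $q^{O(\ell)}$.
Its average over the design is therefore at most $2(C'\theta)^\ell$.
Take $c_0=1/(4C')$.
Since $\|\Delta\|^{2\ell}\leq kq\,\tau(\Delta^{2\ell})$, Markov's inequality gives $\Pr[\|\Delta\|>\eps]\leq2kq4^{-\ell}\leq2^{-b-1}$.
\end{proof}

A direct sum over this list still has bad summands.
To deal with them, we index the list in several bases, in such a way that no vector is bad in many of the bases.

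\begin{lem}
\label{lem.seeds}
Fix powers of two $r_1,r_2$.
There is $\theta_0>0$ such that, for every large power of two $n$, one can compute in time $n^{O(\log\log n)}$ projections $E_1,\ldots,E_n$ summing to $I$ and unitaries $u_{ab}$, for $a\in[r_1]$ and $b\in[r_2]$, with the following property.
If $\I\subseteq[n]$ has density at most $\theta_0$ and $E_\I=\sum_{s\in\I}E_s$, then there are positive operators $f_a$ and $g_{ab}$ with
\[
u_{ab}^{}E_\I^{}u_{ab}^*\leq f_a+g_{ab},\qquad\sum_af_a\leq2I,\qquad\sum_bg_{ab}\leq2I\quad\text{for each }a.
\]
\end{lem}

\begin{proof}
Put $\theta=c_0/(2r_2)^2$ and $\theta_0=\theta/2$, and take $\mathrm{Ext}$ from (T4).
For a set $J$, let $1_J$ be the corresponding coordinate projection.
We use the following observation twice.
If $w_1,\ldots,w_r$ are unitaries and $\|1_Jw_i^*w_j^{}1_J\|\leq1/r$ for $i\neq j$, then $\sum_iw_i^{}1_Jw_i^*\leq2I$.
Indeed, this sum has the same norm as the block matrix $[1_Jw_i^*w_j^{}1_J]_{i,j}$.

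Let $Z_1,\ldots,Z_{r_2}$ be the diagonal matrices formed from the rows of a Hadamard matrix.
Apply Lemma~\ref{lem.list} in dimension $t$, with error $1/(2r_2)$ and failure rate $2^{-2t}$.
By a union bound, some $U$ in the list works for every $\Pi=1_J$ with $|J|\leq\theta t$ and every $Z=Z_bZ_{b'}$ with $b\neq b'$.
Exhaustive search finds a $U$ that works with error $1/r_2$, in time $2^{O(t\log t)}$.
The unitaries $v_b=U^*Z_bU$ on $\C^t\otimes\C^q$ then satisfy $\sum_bv_b^{}1_Jv_b^*\leq2I$ for all such $J$.

Next, let $h_1,\ldots,h_{r_1}$ be mutually unbiased bases of $\C^{n^6}$, viewed as unitaries~\cite{WF}.
If $|X|\leq n^2$, then $\|1_Xh_a^*h_{a'}^{}1_X\|\leq n^2/n^3$ for $a\neq a'$, and so $\sum_ah_a^{}1_Xh_a^*\leq2I$.

On $\C^{n^6}\otimes\C^t\otimes\C^q$, let $E_s$ project onto the coordinates $(x,y,\cdot)$ with $\mathrm{Ext}(x,y)=s$, and put $u_{ab}=h_a\otimes v_b$.
Given $\I$, let $J_x=\{y:\mathrm{Ext}(x,y)\in\I\}$ and $X=\{x:|J_x|>\theta t\}$.
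Then $|X|<n^2$ by (T4), and we may take
\[
f_a=h_a^{}1_Xh_a^*\otimes I,\qquad g_{ab}=\sum_{x\notin X}h_a^{}1_{\{x\}}h_a^*\otimes v_b^{}1_{J_x}v_b^*.\qedhere
\]
\end{proof}

\subsection{Operators that always work on small subspaces}

A \textit{splitting of $\C^k$ into $r$ parts} is a family of isometries $V_1,\ldots,V_r:\C^{k'}\to\C^k\otimes\C^d$ with $\sum_aV_a^{}V_a^*=I$.
Observe that the range of $V_a^*\Pi$ has relative dimension at most $r\tau(\Pi)$ in $\C^{k'}$.
We first find a splitting in which no part captures much of any small subspace.

\begin{lem}
\label{lem.split}
Fix a power of two $r\geq2$.
One can efficiently compute a splitting of $\C^k$ into $r^3$ parts such that $\|V_a^*\Pi V_a^{}\|\leq6/r$ for every $a$ and every projection $\Pi\in\M_k$ with $\tau(\Pi)\leq c_0/r^2$.
\end{lem}

\begin{proof}
Take the list $U_1,\ldots,U_n$ from Lemma~\ref{lem.list}, with $\eps=1/r$, $L=r$ and failure rate $1/k$.
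Let $J_1,\ldots,J_r$ be isometries onto the ranges of the coordinate projections of $\M_r$, acting on $\C^k\otimes\C^q$.
Then $\|J_l^*U_s^{}\Pi U_s^*J_l^{}\|\leq2/r$ for all $l$, unless $s$ lies in a set $\I$ of density at most $r/k$.

Apply Lemma~\ref{lem.seeds} with $r_1=r_2=r$.
For each character $\psi$ of $\mathbb{Z}_r^2$, define
\[
w_\psi=\frac1r\sum_{a,b}\psi(a,b)\,u_{ab}^*\otimes e_{ab},
\]
where the $e_{ab}$ are the standard basis vectors of $\C^{r^2}$.
These are isometries with $\sum_\psi w_\psi^{}w_\psi^*=I$, and
\[
w_\psi^*E_\I^{}w_\psi^{}=\frac1{r^2}\sum_{a,b}u_{ab}^{}E_\I^{}u_{ab}^*\leq\frac4rI.
\]
The maps $V_{l,\psi}=\sum_sU_s^*J_l^{}\otimes E_s^{}w_\psi^{}$ thus form a splitting, and
\[
V_{l,\psi}^*\Pi V_{l,\psi}^{}=\sum_sJ_l^*U_s^{}\Pi U_s^*J_l^{}\otimes w_\psi^*E_s^{}w_\psi^{}\leq\Big(\frac2r+\frac4r\Big)I.\qedhere
\]
\end{proof}

We can now remove the exceptions in Lemma~\ref{lem.list}.
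The idea is to place a copy of the list on each part of a splitting, indexed in a different basis for each part.
A vector is then bad for only a few parts, and those parts carry little of its norm.

\begin{lem}
\label{lem.small}
There is an absolute constant $C_*$ with the following property.
Fix $\eps\in(0,\frac12]$, a power of two $L$, and a Hermitian contraction $Z\in\M_L$.
One can efficiently compute $T\in\M_k\otimes\M_d$, together with a unitary that conjugates $T$ to $Z\otimes I$, such that
\[
\big\|\Pi\big(T-\tau(Z)\big)\Pi\big\|\leq\eps
\]
for every projection $\Pi\in\M_k$ with $\tau(\Pi)\leq\eps^{C_*}$.
\end{lem}

\begin{proof}
Put $\delta=\eps/9$.
Use Lemma~\ref{lem.split} to split $\C^k$ into $r_1$ parts, with bound $\delta$.
Use it again to split each part into $r_2$ parts, with bound $\delta/r_1$.
Both $r_1$ and $r_2$ are $\eps^{-O(1)}$.
Call the composite splitting $\{V_{ab}\}$, and put $B_{ab}=\Pi V_{ab}^{}V_{ab}^*\Pi$.
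If $C_*$ is large enough, then both applications of the lemma are valid, and so
\[
\sum_{a,b}B_{ab}\leq I,\qquad\sum_bB_{ab}\leq\delta I,\qquad B_{ab}\leq\frac{\delta}{r_1}I.
\]
For large $C_*$, the range projection $\Pi_{ab}$ of $V_{ab}^*\Pi$ also has $\tau(\Pi_{ab})\leq c_0\delta^2$.

Apply Lemma~\ref{lem.list} on the common domain of the $V_{ab}$, with error $\delta$ and failure rate at most $1/k$, and write $Z_s=U_s^*ZU_s^{}$.
With $E_s$ and $u_{ab}$ from Lemma~\ref{lem.seeds}, define
\[
T=\sum_{a,b,s}V_{ab}^{}Z_s^{}V_{ab}^*\otimes u_{ab}^{}E_s^{}u_{ab}^*.
\]
This is a direct sum of conjugates of $Z\otimes I$.
Let $\I$ be the set of $s$ that fail for some $\Pi_{ab}$; its density is at most $r_1r_2/k$.
The operator $\pm\Pi V_{ab}^{}(Z_s-\tau(Z))V_{ab}^*\Pi$ is at most $\delta B_{ab}$ when $s\notin\I$, and it is always at most $2B_{ab}$.
Therefore
\begin{align*}
\pm\Pi\big(T-\tau(Z)\big)\Pi
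&\leq\delta\sum_{a,b}B_{ab}\otimes I+2\sum_{a,b}B_{ab}\otimes(f_a+g_{ab})\\
&\leq\delta I+2\delta\sum_aI\otimes f_a+\frac{2\delta}{r_1}\sum_{a,b}I\otimes g_{ab}\leq9\delta I.\qedhere
\end{align*}
\end{proof}

\subsection{Deterministic Gaussian increments}

Averaging over a design gives us control of two moments.
For Hermitian $T\in\M_k\otimes\M_d$, let $\widetilde T=\bigoplus_UUTU^*$, where $U$ ranges over a design in $\M_k$ of order $2$ and accuracy $k^{-10}$.
Any bound that holds for $T$ uniformly over all small projections and all matrices in $\M_k$ is inherited by $\widetilde T$.

\begin{lem}
\label{lem.twirl}
Let $T_{ij}\in\M_d$ be the blocks of $T$, and put $\omega=\tau((\frac1k\sum_iT_{ii})^2)$.
For $A,B\in\M_k$,
\begin{align*}
\tau(A\widetilde T)&=\tau(A)\tau(T)+O(\|A\|\|T\|/k),\\
\tau(A\widetilde TB\widetilde T)&=(\tau(T^2)-\omega)\tau(A)\tau(B)+\omega\tau(AB)+O(\|A\|\|B\|\|T\|^2/k).
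\end{align*}
\end{lem}

\begin{proof}
The accuracy of the design lets us replace it by Haar measure, and the first formula follows.
The Haar average of the map $B\mapsto(\mathrm{id}\otimes\tau)(TBT)$ is unitarily covariant, and so it has the form $B\mapsto x\tau(B)I+yB$.
Evaluating at $I$ gives $x+y=\tau(T^2)$.
Taking the trace as a linear map on $\M_k$ gives $x+k^2y=\sum_{i,j}\tau(T_{ii}T_{jj})=k^2\omega$.
Hence $y=\omega+O(\|T\|^2/k^2)$.
\end{proof}

The next lemma provides our substitute for a Gaussian matrix.
It is important that the norm of $Y$ does not depend on $\eps_2$, and that all parameters are polynomially related.

\begin{lem}
\label{lem.increment}
There is an absolute integer $C_0\geq2$ with the following property.
Fix $\eps_1,\eps_2\in(0,\frac12]$.
One can efficiently compute a Hermitian $Y\in\M_k\otimes\M_d$ with $\|Y\|\leq\eps_1^{-C_0}$ such that, for all $A,B\in\M_k$ and all projections $\Pi\in\M_k$ with $\tau(\Pi)\leq(\eps_1\eps_2)^{C_0}$:
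\begin{enumerate}
\item[(a)] $\|\Pi Y\Pi\|\leq\eps_2$;
\item[(b)] $\|\Pi(YAY-\tau(A))\Pi\|\leq\eps_1\|A\|$;
\item[(c)] for some $\omega\in[0,\eps_2^2]$, and with implied constants depending on $\eps_1$,
\begin{align*}
\tau(AY)&=O(\|A\|/k),\\
\tau(AYBY)&=(1-\omega)\tau(A)\tau(B)+\omega\tau(AB)+O(\|A\|\|B\|/k).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=\eps_1/20$.
Taking $Z$ to be a rank-one projection in Lemma~\ref{lem.small} gives an isometry $V$ whose range has relative dimension $1/L$, such that
\begin{equation}
\label{eq.isometry}
\|L\,\Pi VV^*\Pi-\Pi\|\leq\delta\qquad\text{whenever }\tau(\Pi)\leq(\delta/L)^{C_*}.
\end{equation}
Let $L_2$ be the least power of two with $L_2\geq2/\delta$, and let $L_1$ be the least power of two with $L_1\geq5\delta^{-2}(L_2/\delta)^{C_*}$.
Construct such an isometry with $L=L_1$, and take its direct sum over a design as above; call the result $V_1$.
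Construct a second one, $V_2$, for the domain of $V_1$, with $L=L_2$.
Put $V=V_1V_2$, and from now on let $L=L_1L_2=\eps_1^{-O(1)}$.

We claim that
\begin{equation}
\label{eq.decouple}
\|V^*AV-\tau(A)\|\leq8\delta\|A\|\qquad\text{for all }A\in\M_k.
\end{equation}
It suffices to show that $\|V^*AV\|\leq2\delta$ for traceless Hermitian contractions $A$.
Applying \eqref{eq.isometry} to coordinate projections of rank one shows that the quantity $\omega$ for $V_1^{}V_1^*$ is at most $(2/L_1)^2$.
Lemma~\ref{lem.twirl} then gives
\[
\tau\big((V_1^*AV_1^{})^2\big)=L_1\tau(AV_1^{}V_1^*AV_1^{}V_1^*)\leq5/L_1.
\]
The spectral projection $\Pi'$ of $V_1^*AV_1^{}$ outside $[-\delta,\delta]$ therefore has $\tau(\Pi')\leq(\delta/L_2)^{C_*}$.
By \eqref{eq.isometry}, we have $\|V_2^*\Pi'V_2^{}\|\leq2/L_2\leq\delta$.
Since $\pm V_1^*AV_1^{}\leq\delta I+\Pi'$, the claim follows.

Now let $T$ be the traceless reflection given by Lemma~\ref{lem.small} for the domain of $V$, with $Z=\mathrm{diag}(1,-1)$ and error $\eps_2/2$.
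Put
\[
Y_0=\sqrt L\,VTV^*.
\]
The ranges of $V_1^*\Pi$ and $V^*\Pi$ have relative dimension at most $L\tau(\Pi)$.
If $C_0$ is large, then $\Pi$ and these two ranges are small enough for $V_1$, $V_2$ and $T$, respectively.
Two applications of \eqref{eq.isometry} give $\|L\,\Pi VV^*\Pi-\Pi\|\leq3\delta$.
Hence $\|\Pi Y_0\Pi\|\leq\sqrt L\cdot\frac2L\cdot\frac{\eps_2}2\leq\eps_2$, which is (a).
Since $T^2=I$, \eqref{eq.decouple} shows that
\[
\Pi Y_0AY_0\Pi=L\,\Pi VT(V^*AV)TV^*\Pi
\]
is within $(16\delta+3\delta)\|A\|$ of $\tau(A)\Pi$, which is (b).

Finally, $\tau(Y_0)=0$ and $\tau(Y_0^2)=1$, and the diagonal blocks of $Y_0$ have norm at most $\eps_2$ by (a).
By Lemma~\ref{lem.twirl}, $Y=\widetilde{Y_0}$ satisfies (c) as well.
\end{proof}

\subsection{Summing the increments}

Fix projections $P_1,P_2\in\M_k$ with $P_1P_2=0$.
In this subsection, inverses and spectra are taken on the range of $P_1+P_2$, while $\tau$ remains normalized on the whole space.
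Define
\[
\Sig(A):=\tau(P_2A)P_1+\tau(P_1A)P_2.
\]

\begin{lem}
\label{lem.flow}
Fix $\Gamma\geq1$.
One can efficiently compute a Hermitian $X=P_1XP_2+P_2XP_1$ in $\M_k\otimes\M_d$ with the following property.
Let $H_0=P_1H_0P_1+P_2H_0P_2\in\M_k$ be Hermitian and invertible, with
\[
\|H_0^{-1}\|\leq\Gamma,\qquad\tau(P_1H_0^{-2})\,\tau(P_2H_0^{-2})\leq1-1/\Gamma.
\]
Then $H_0+X+\Sig(H_0^{-1})$ has an inverse of norm $O(1)$, and it has as many negative eigenvalues as $H_0\otimes I$.
The implied constant depends only on $\Gamma$.
\end{lem}

\begin{proof}
Throughout, implied constants depend only on $\Gamma$.
Let $\Lambda$ be an integer that is large in terms of $\Gamma$, and put
\[
\eta=\Lambda^{-12C_0-26},\qquad\eps_1=\Lambda^{-2},\qquad\eps_2=\eta,\qquad\theta=(\eps_1\eps_2)^{C_0}=\Lambda^{-C_1}.
\]
Let $n=2C_1+2$, which is an absolute constant.
Apply Lemma~\ref{lem.increment} a total of $1/\eta$ times, each time to the full matrix algebra produced by the previous applications, to obtain $Y_1,Y_2,\ldots$.
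Set
\[
X_j=P_1Y_jP_2+P_2Y_jP_1,\qquad X=\sqrt\eta\sum_jX_j.
\]
Given $H_0$, define
\[
\Sigma=\Sig(H_0^{-1}),\qquad\Delta_j=\sqrt\eta X_j+\eta\Sigma,\qquad H_j=H_{j-1}+\Delta_j,\qquad R_j=H_j^{-1}.
\]
We show by induction that $\|R_j\|\leq\Lambda$ for all $j\leq1/\eta$.
This suffices.
Indeed, put $\chi=\sqrt\eta\Lambda^{2C_0+1}$, so that $\chi^3=\eta\Lambda^{-10}$.
Then $\|R_{j-1}\|\|\Delta_j\|\leq2\chi<\frac12$, and so no eigenvalue crosses zero on the segment from $H_{j-1}$ to $H_j$.

\smallskip
\textit{Step 1: moments of the resolvent.}
Suppose that $\|R_i\|\leq\Lambda$ for all $i\leq j$, and write $R=R_i$ and $X'=X_{i+1}$.
Expanding the inverse gives
\begin{equation}
\label{eq.expand}
R_{i+1}=R-\sqrt\eta\,RX'R+\eta\,R(X'RX'-\Sigma)R+R\mathcal{E},\qquad\|\mathcal{E}\|=O(\chi^3).
\end{equation}
The second and third terms equal $R$ times operators of norms $O(\chi)$ and $O(\chi^2)$.
Because $k$ is large in terms of $\Lambda$, Lemma~\ref{lem.increment}(c) and H\"older's inequality give
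\begin{equation}
\label{eq.wick}
|\tau(AX')|\leq\eta^2,\qquad|\tau(AX'BX')-\tau(A\Sig(B))|\leq8\eta^2\|A\|_r\|B\|_{r'}+\eta^2.
\end{equation}
Here $A$ and $B$ are any matrices of norm at most $\Lambda^{n+2}$ in the algebra containing $R$, and the norms on the right are normalized Schatten norms with conjugate exponents.

We track three quantities:
\[
\delta_i=\|\Sig(R_i)-\Sigma\|,\qquad\Omega_i=\big[\tau(P_aR_iP_bR_i)\big]_{a,b=1,2},\qquad\mu_i=\tau(R_i^n).
\]
The entries of $\Omega_i$ are nonnegative and sum to $\tau(R_i^2)$.
Let $\mathsf{J}=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.
Substituting \eqref{eq.expand} and applying \eqref{eq.wick} gives
\begin{align}
\label{eq.delta}
\delta_{i+1}&\leq\big(1+\eta\,\tau(R_i^2)\big)\delta_i+O(\eta\Lambda^{-9}),\\
\label{eq.omega}
\Omega_{i+1}&=\Omega_i+\eta\,\Omega_i\mathsf{J}\Omega_i+O\big(\eta(\Lambda^3\delta_i+\Lambda^{-8})\big).
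\end{align}
In both formulas, the third term of \eqref{eq.expand} contributes only through $\Sig(R)-\Sigma$.
The main term in \eqref{eq.omega} comes from $\tau((RP_aR)X'(RP_bR)X')$.

The equation $\Omega'=\Omega\mathsf{J}\Omega$, started at $\Omega_0=\mathrm{diag}(w_1,w_2)$, has the solution
\[
\Omega(t)=\frac{\Omega_0(I+t\mathsf{J}\Omega_0)}{1-t^2w_1w_2}.
\]
By hypothesis, this is $O(1)$ on $[0,1]$.
As long as $\Omega_i$ stays within distance $1$ of $\Omega(i\eta)$, \eqref{eq.delta} and $\delta_0=0$ give $\delta_i=O(\Lambda^{-9})$.
Then \eqref{eq.omega} and the discrete Gr\"onwall inequality give $\Omega_i-\Omega(i\eta)=O(\Lambda^{-6})$.
By induction on $i$, we conclude that
\begin{equation}
\label{eq.low}
\delta_i=O(\Lambda^{-9}),\qquad\tau(R_i^2)=O(1)\qquad(i\leq j).
\end{equation}

For $\mu_i$ we need relative errors.
In the expansion of $\tau(R_{i+1}^n)$, the terms of order three or more total $O(\chi^3\mu_i)$, by H\"older's inequality.
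The first-order terms are $O(\eta^2)$.
By \eqref{eq.wick}, the second-order terms are, up to $O(\eta^2(1+\Lambda^2\mu_i))$, a bounded number of terms of the forms
\[
\eta\,\tau\big(R^{n+1}(\Sig(R)-\Sigma)\big)\qquad\text{and}\qquad\eta\,\tau\big(R^a\Sig(R^b)\big),
\]
where $a,b\geq2$ and $a+b=n+2$.
The first form is at most $\eta\Lambda\delta_i\mu_i$ in size.
By log-convexity of moments, the second is at most
\[
2\eta\,\tau(|R|^a)\tau(|R|^b)\leq2\eta\,\tau(R^2)\mu_i.
\]
Hence $\mu_{i+1}\leq\mu_i+O(\eta)(1+\mu_i)$, and so
\begin{equation}
\label{eq.high}
\mu_j=O(1).
\end{equation}

\smallskip
\textit{Step 2: outliers.}
Put $s_j=\min\{\Lambda^{-1/2},\|R_j\|^{-1}\}\geq1/\Lambda$, and let $X'=X_{j+1}$.
Let $\Pi$ be the spectral projection of $H_j$ on $[-2\Lambda^{-1/2},2\Lambda^{-1/2}]$, and let $\Pi^\perp=P_1+P_2-\Pi$.
By \eqref{eq.high},
\[
\tau(\Pi)\leq(2\Lambda^{-1/2})^n\mu_j\leq\theta/2.
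\]
The ranges of $P_1\Pi$ and $P_2\Pi$ thus span a subspace that is small enough for Lemma~\ref{lem.increment}.

Take a real $\lambda$ with $|\lambda|<s_j$, and put $\widehat R=\Pi^\perp(H_j-\lambda)^{-1}\Pi^\perp$, so that $\|\widehat R\|\leq\Lambda^{1/2}$.
The $\Pi^\perp$ block of $H_{j+1}-\lambda$ is invertible, with inverse $\widehat R+O(\chi)$.
Its Schur complement is
\[
\Pi(H_j-\lambda)\Pi+\sqrt\eta\,\Pi X'\Pi+\eta\,\Pi(\Sigma-X'\widehat RX')\Pi+O(\chi^3).
\]
Parts (a) and (b) of Lemma~\ref{lem.increment} give
\[
\|\Pi X'\Pi\|\leq2\eta,\qquad\|\Pi(X'\widehat RX'-\Sig(\widehat R))\Pi\|\leq4\Lambda^{-3/2}.
\]
Moreover, $\tau(|\widehat R-R_j|)\leq2|\lambda|\tau(R_j^2)+\Lambda\tau(\Pi)=O(s_j)$.
Together with \eqref{eq.low}, this gives $\|\Sig(\widehat R)-\Sigma\|=O(s_j)$.
The Schur complement therefore equals $\Pi(H_j-\lambda)\Pi+O(\eta s_j)$.

On the range of $\Pi$, the least singular value of $H_j-\lambda$ is at least $s_j-|\lambda|$.
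It follows that $s_{j+1}\geq(1-O(\eta))s_j$.
The same inequality holds at every earlier step, and $s_0=\Lambda^{-1/2}$.
Hence $s_{j+1}\geq\mathrm{e}^{-O(1)}\Lambda^{-1/2}\geq1/\Lambda$, which completes the induction.
\end{proof}

\subsection{The frames}

We prove more than Theorem~\ref{thm.main}, by allowing the erasure pattern to be replaced with any Hermitian $W\in\M_m$ satisfying $0\leq W\leq I$.
Define
\[
g(z)=\tau\big((z-W)^{-1}\big),\qquad\varphi(z)=z-\frac{1-\rho}{g(z)}.
\]

\begin{thm}
\label{thm.general}
Fix a rational $\rho\in(0,1)$ and $\gamma>0$.
In deterministic time $m^{(\log\log m)^{O(1)}}$, one can compute a Parseval frame $F$ of rate $\rho$, with $m$ packets of some size $d$, that has the following property for every such $W$.
Suppose that $z\in\mathbb{R}$ satisfies
\[
\mathrm{dist}(z,\mathrm{spec}\,W)\geq\gamma,\qquad g(z)\geq\gamma,\qquad\varphi'(z)\geq\gamma,\qquad\varphi(z)\notin\mathrm{spec}\,W.
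\]
Then $F(W\otimes I_d)F^*$ has exactly as many eigenvalues above $\varphi(z)$ as $W\otimes I_d$ has above $z$.
\end{thm}

\begin{proof}
Let $N$ be a large constant multiple of $m$ for which $\rho N$ is an integer, and let $k$ be the least power of two with $k\geq2N$.
Choose $P_1$ and $P_2$ of ranks $N$ and $\rho N$, identify the range of $P_1$ with $\C^m\otimes\C^{N/m}$, and put $\nu=N/k\geq\frac14$.
Take $X$ from Lemma~\ref{lem.flow}, with $\Gamma$ large in terms of $\rho$ and $\gamma$.
Let $G$ be the block $P_1XP_2$.

Given $W$ and $z$, put $\xi=(1-\rho)/g(z)>0$ and $D=\varphi(z)-W$, so that $D+\xi=z-W$.
Let $H_0$ have diagonal blocks
\[
-(D^{-1}+\xi^{-1})\qquad\text{and}\qquad\rho\nu\xi I.
\]
The inverse of the first block is $-\xi(I-\xi(z-W)^{-1})$, and so $\|H_0^{-1}\|\leq\Gamma$.
This inverse has normalized trace $-\xi\rho$ on the range of $P_1$.
Hence
\[
\Sig(H_0^{-1})=\xi^{-1}P_1-\rho\nu\xi P_2.
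\]
Using $\varphi'(z)=1-(1-\rho)\tau((z-W)^{-2})/g(z)^2$, we also find
\[
\tau(P_1H_0^{-2})\,\tau(P_2H_0^{-2})=\frac1\rho\,\tau\Big(\big(I-\xi(z-W)^{-1}\big)^2\Big)=1-\frac{1-\rho}{\rho}\varphi'(z).
\]
Lemma~\ref{lem.flow} therefore applies, and it shows that
\[
H_0+X+\Sig(H_0^{-1})=\begin{bmatrix}-D^{-1}&G\\G^*&0\end{bmatrix}
\]
has a bounded inverse and as many negative eigenvalues as $H_0\otimes I$.
In particular, the Schur complement $G^*DG$ has a bounded inverse.
Taking $W=0$ and $z=1$, which is admissible if $\gamma\leq\rho$, shows that $G^*G$ is bounded below.
We may assume $\gamma\leq\rho$, and we define $F=(G^*G)^{-1/2}G^*$.

It remains to count eigenvalues.
Let $w$ range over the eigenvalues of $W\otimes I_d$.
The first block of $H_0$ is $-\xi^{-1}(z-W)D^{-1}$, which is negative precisely for $w<\varphi(z)$ and for $w>z$.
The block $-D^{-1}$ is negative precisely for $w<\varphi(z)$.
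The number of negative eigenvalues of $G^*DG$ is thus the number of $w>z$.
Finally, $G^*DG$ is congruent to $\varphi(z)-F(W\otimes I_d)F^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $w=\lambda_{\max}(W)$.
On $(w,\infty)$, the function $1/g$ is a harmonic mean of positive affine functions, and so $\varphi$ is convex.
Also,
\[
1-(1-\rho)\Big(1+\frac1{z-w}\Big)^2\leq\varphi'(z)\leq1.
\]
Thus $\varphi'(z)\geq\rho/2$ for $z\geq w+C_\rho$, where $C_\rho$ depends only on $\rho$.
For small $\gamma$, let $z_*$ be the least $z\geq w+\gamma$ with $\varphi'(z)\geq\gamma$.
Then $z_*\leq w+C_\rho$, $g(z_*)>\gamma$, and $\varphi(z_*)\leq\inf_{z>w}\varphi(z)+\gamma(1+C_\rho)$.
Apply Theorem~\ref{thm.general} at points $z$ decreasing to $z_*$, and take $\gamma$ small, to get
\begin{equation}
\label{eq.weights}
\lambda_{\max}\big(F(W\otimes I_d)F^*\big)\leq\inf_{z>w}\varphi(z)+\eps.
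\end{equation}
Now take $W=1_\K$ with $\K$ nonempty, and write $q=1-p$ and $y=z-p$.
Then $g(z)=y/(z(z-1))$ and
\begin{equation}
\label{eq.phi}
\varphi(z)=\rho p+(1-\rho)q+\rho y+\frac{(1-\rho)pq}{y}.
\end{equation}
If $\rho<p$, then the infimum over $y>q$ is attained at $y=\sqrt{(1-\rho)pq/\rho}$ and equals $\lambda_+(\rho,p)$.
Otherwise it is approached as $y\to q$ and equals $1$.
This proves the upper bound, which is trivial for empty $\K$.
The lower bound follows by applying it to $\K^c$, since $F_\K^{}F_\K^*=I-F_{\K^c}^{}F_{\K^c}^*$.
\end{proof}

\section{A matching limit}

We now show that the bounds in Theorem~\ref{thm.main} cannot be improved.
The argument places no restriction on the packet size, or on how the frame was obtained.

\begin{thm}
\label{thm.converse}
Fix $\rho,p\in(0,1)$.
If a Parseval frame of rate $\rho$ with $m$ packets is a $(p,A,B)$-NERF for packets, then
\[
A\leq\alpha(\rho,p)+O(m^{-1/2}),\qquad B\geq\beta(\rho,p)-O(m^{-1/2}).
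\]
The implied constants depend only on $\rho$ and $p$.
\end{thm}

Together with Theorem~\ref{thm.main}, this determines the trade-off exactly.
For instance, when $\rho\leq p<1-\rho$, the best value of $\sqrt{B/A}$ among Parseval frames with many large packets is asymptotically
\[
\frac{1+r}{1-r},\qquad\text{where }r=\sqrt{\frac{p\rho}{(1-p)(1-\rho)}}.
\]

\begin{proof}[Proof of Theorem~\ref{thm.converse}]
By passing to complements, it suffices to prove the bound on $B$ for sets of size $K=(1-p)m+O(1)$.
Take any $\lambda>B$.
Then $R_\K=(\lambda-F_\K^{}F_\K^*)^{-1}$ is positive definite whenever $|\K|\leq K$.
Draw $\K$ uniformly from the sets of size $j$, and write $q_j=j/m$ and $p_j=1-q_j$.
Let $u_j$ and $v_j$ be the means of $\tau(F_i^*R_\K^{}F_i^{})$ when $i$ is drawn uniformly from $\K$ and from $\K^c$, respectively.
Put $t_j=\E\,\mathrm{Tr}[R_\K]/(md)$.
The identities $(\lambda-F_\K^{}F_\K^*)R_\K=I$ and $FF^*=I$ give
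\begin{equation}
\label{eq.two}
\lambda t_j=\rho+q_ju_j,\qquad t_j=q_ju_j+p_jv_j.
\end{equation}

Suppose that $j<K$ and $i\notin\K$, and put $T=F_i^*R_\K^{}F_i^{}$.
Then $0\leq T<I$ and $F_i^*R_{\K\cup\{i\}}^{}F_i^{}=T(I-T)^{-1}$.
Jensen's inequality gives $u_{j+1}\geq v_j/(1-v_j)$.
In terms of $x_j=u_j/(1+u_j)\in(0,1)$, this says that $v_j\leq x_{j+1}$.

Let $h=\lfloor\sqrt m\rfloor$.
The $h$ increments $x_{j+1}-x_j$ with $K-h\leq j<K$ sum to at most $1$, and so one of them is at most $1/h$.
For this $j$, \eqref{eq.two} gives
\[
\frac1\lambda\leq\frac{q_ju_j+p_jx_j}{\rho+q_ju_j}+\frac1{h\rho}=\frac1{\psi(x_j)}+\frac1{h\rho},\qquad\psi(x):=\frac\rho x+\frac{q_j(1-\rho)}{1-p_jx}.
\]
The Cauchy--Schwarz inequality gives $\psi\geq\lambda_+(\rho,p_j)$ on $(0,1]$.
If $\rho\geq p_j$, then $\psi$ decreases on this interval, and so $\psi\geq\psi(1)=1$.
In either case, $\psi(x_j)\geq\beta(\rho,p_j)$.
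Since $p_j=p+O(m^{-1/2})$, letting $\lambda$ decrease to $B$ finishes the proof.
\end{proof}

\section{Consequences and open problems}

Our first consequence concerns compressed sensing.
Coherence certifies the block restricted isometry property only up to about $\sqrt m$ active blocks.
The frames above have it for a constant proportion of the blocks.

\begin{cor}
Fix a rational $\rho\in(0,1)$, along with $\sigma\in(0,\rho)$ and $\eps>0$.
For large $m$, the frame in Theorem~\ref{thm.main} can be chosen so that
\[
\big(\lambda_-(\rho,1-\sigma)-\eps\big)I\leq F_\K^*F_\K^{}\leq\big(\beta(\rho,1-\sigma)+\eps\big)I
\]
whenever $|\K|\leq\sigma m$.
In particular, for small $\eps$, the block restricted isometry constant of $\rho^{-1/2}F$ at sparsity $\sigma m$ is $O(\sqrt{\sigma/\rho})$.
\end{cor}

\begin{proof}
By interlacing, we may assume $|\K|=\lceil\sigma m\rceil$, so that $q=|\K|/m\to\sigma$.
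The upper bound is Theorem~\ref{thm.main}.
For the lower bound, $q<\rho$ implies that the critical point $y_0=-\sqrt{(1-\rho)pq/\rho}$ of \eqref{eq.phi} lies in $(-p,0)$.
Take $y$ slightly less than $y_0$.
Then $z\in(0,1)$, $g(z)>0$ and $\varphi'(z)>0$, with margins independent of $m$, and $\varphi(z)$ is slightly less than $\lambda_-(\rho,p)$.
By Theorem~\ref{thm.general}, $F_\K^{}F_\K^*$ has $|\K|d$ eigenvalues above $\varphi(z)$.
These are all of the eigenvalues of $F_\K^*F_\K^{}$.
\end{proof}

Next, \eqref{eq.weights} covers more than erasures.
A diagonal $W$ models an adversary who attenuates each packet by a different amount, and a general $W$ allows the packets to be mixed first.
Applying \eqref{eq.weights} to $W$ and to $I-W$ gives both frame bounds in these situations.
The right-hand side of \eqref{eq.weights} is the bound obeyed by a Haar-random subspace of $\C^m\otimes\C^d$ as $d\to\infty$~\cite{BCN}, so we have a deterministic substitute for such subspaces.
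Real frames with the same guarantees for erasures are obtained by replacing each complex entry with a real $2\times2$ block.

Packets do change the answer.
For real unit-norm frames whose coefficients are erased individually, a fixed condition number forces $p$ to stay away from $1$~\cite{FM}.
In contrast, Theorem~\ref{thm.main} attains any $p<1$ together with any condition number $C>1$, at constant redundancy.

Several questions remain.
The exponent in our packet size depends very badly on $\eps$, and so the construction is not practical.
Can the packet size be made polynomial in $m$, with a reasonable exponent?
Does Theorem~\ref{thm.converse} extend to frames that are not tight?
Most importantly, our method relies on the erasure pattern being constant along each auxiliary tensor factor.
It therefore says nothing about deterministic NERFs of constant redundancy whose packets are single coefficients, and that problem is still open.

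\end{document}
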